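\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
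\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The Wiles defect of quaternionic Hecke algebras\\ via the different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ockle, Khare and Manning computed the Wiles defect, at a newform of squarefree level, of the Hecke algebra and of the cohomology attached to a quaternion algebra over $\Q$. We give a short proof of their theorem. After patching at a single level, the classical formula for the different shows that both congruence ideals are generated by one Jacobian determinant, taken on the resolution of the Steinberg deformation rings. The same determinant gives the length of the cotangent space up to an explicit local term, and that term is the defect.
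\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $p$ be an odd prime. Let $E/\Q_p$ be a finite extension, with integers $\cO$, uniformizer $\varpi$, normalized valuation $\ord$, residue field $k$ and ramification index $e$. We write $\len$ for length over $\cO$, and $M^*=\Hom_\cO(M,\cO)$.

Let $T$ be a reduced finite flat local $\cO$-algebra, and $\lambda:T\to\cO$ an augmentation with kernel $\fp$. Let $M$ be a finite $T$-module, free over $\cO$, with $M[\fp]\neq0$. The cotangent space, congruence module and \emph{Wiles defect} are
\[
\Phi=\fp/\fp^2,\qquad
\Psi(M)=\coker\bigl(M[\fp]\to (M/\fp M)/\text{torsion}\bigr),
\]
\[
\delta(M)=\frac1e\Bigl(\len\Phi-\frac{\len\Psi(M)}{\rank_\cO M[\fp]}\Bigr).
\]

Let $N$ and $Q$ be coprime squarefree integers prime to $p$. As in \cite[\S5.1]{BKM1} we take $Q>1$. (For $Q=1$ the result is the vanishing of the defect at minimal level, due to Wiles, Taylor--Wiles and Diamond; see \cite{Dia}.) Let $f\in S_2(\Gamma_0(NQ))$ be a newform, with Galois representation $\rho_f:G_\Q\to\GL_2(\cO)$. Assume that its reduction $\rhobar$ is irreducible and is ramified at every prime dividing $N$. For $q\mid NQ$, the restriction of $\rho_f$ to a decomposition group $G_q$ has the form
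\begin{equation}\label{eq:st}
\chi_q\otimes\begin{pmatrix}\epsilon&*\\0&1\end{pmatrix},
\end{equation}
where $\epsilon$ is the cyclotomic character and $\chi_q$ is unramified with $\chi_q^2=1$. Let $n_q$ be the largest integer $n\ge0$ such that $\rho_f|_{G_q}$ modulo $\varpi^n$ is unramified and sends $\Frob_q$ to $\pm1$.

Let $R$ be the universal ring for deformations of $\rhobar$ that have determinant $\epsilon$, are unramified outside $pNQ$, flat at $p$, minimal at primes dividing $N$, and Steinberg with character $\chi_q$ at each $q\mid Q$.

Let $D$ be the quaternion algebra of discriminant $Q$, and let $G$ be the algebraic group $D^\times/\mathbb G_m$. For a compact open subgroup $K'\subset G(\mathbf A_f)$, let $H(K')$ be the module of $\cO$-valued functions on $G(\Q)\backslash G(\mathbf A_f)/K'$ if $D$ is definite. If $D$ is indefinite, let it be $H^1(-,\cO)$ of the Shimura curve of level $K'$. Let $K$ be the level given by an Eichler order of level $N$. Let $H$ be the localization of $H(K)$ at the residual eigenvalues of $f$ for the operators $T_\ell$, $\ell\nmid pNQ$, and for the Atkin--Lehner involutions at $q\mid Q$. Let $\T\subset\End_\cO(H)$ be the algebra generated by these $T_\ell$. It is reduced, it carries a Galois representation $\rho_\T$ inducing a surjection $R\to\T$, and $f$ defines $\lambda:\T\to\cO$. Put $M=H^*$ if $D$ is definite, and $M=\Hom_{\T[G_\Q]}(\rho_\T,H^*)$ if $D$ is indefinite.

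Our $R,\T,H,M$ are the objects $R^{\rm St}$, $\T^{\rm St}$, $S^Q(\Gamma_0^Q(N))_{\mathfrak m_Q'}$, $M^{\rm St}(N)$ of \cite[\S\S4--5]{BKM1}. That paper localizes over the full Hecke algebra. This gives the same module, because $\rhobar$ determines the residual eigenvalues at the primes dividing $pN$.

\begin{mainthm}\label{A}
The map $R\to\T$ is an isomorphism, and
\[
\delta(\T)=\delta(H)=\delta(M)=\sum_{q\mid Q}\frac{2n_q}{e}.
\]
\end{mainthm}

\subsection*{Previous proofs}

B\"ockle, Khare and Manning \cite[Theorem 10.1]{BKM1} proved Theorem~\ref{A} under an extra hypothesis on the ramification of $\rhobar$. They compare $\T$ with a Hecke algebra of level $NQ^2$, whose defect vanishes by the non-minimal theorem of Wiles and Diamond. The comparison uses patching at both levels, Ihara's lemma, the work of Ribet and Takahashi, and Manning's theorem $\End_\T(M)=\T$ \cite{Man}.

The same authors removed the extra hypothesis in \cite[Theorem 1.1]{BKM2}. They extend the defect to rings of higher dimension using Andr\'e--Quillen cohomology and a formula of Venkatesh, and they compute it for local deformation rings.

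The simplest treatment known to us is that of Iyengar, Khare and Manning \cite{IKM2}. It uses their theory of congruence modules in higher codimension \cite{IKM1} and a computation of these modules for determinantal rings, since generalized by Khan and Maithani \cite{KM}. In both \cite{BKM2} and \cite{IKM2}, the result for the cohomology is deduced from the result for the ring by a separate argument.

\subsection*{What is new}

Our contribution is the proof. Patching presents $\T$ as $A/(y_1,\dots,y_d)$, where $\Spec A$ has an explicit resolution that is an isomorphism in codimension one. Let $j$ be the valuation at $\lambda$ of the Jacobian determinant of $y_1,\dots,y_d$ \emph{in the coordinates of the resolution}. We show directly (Theorem~\ref{B}) that
\[
\len\Psi(\T)=\len\Psi(M)=j,\qquad \len\Phi=j+2\sum_{q\mid Q} n_q .
\]
One computation handles the ring and the module together, for definite and indefinite $D$. It needs no defect or congruence module in higher dimension, no numerical criterion and no auxiliary complete intersection. Nor does it use Ihara's lemma, integral models of Shimura curves at $q$, or Manning's theorem.

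Several ideas are borrowed. Equations for the Steinberg ring are due to Shotton \cite{Sho}; we rederive them. Resolving such a ring by choosing a stable line is a device of Kisin \cite{Kis}, developed by Snowden \cite{Sno} and used for class groups by Funck and Shotton \cite{FS}. Manning \cite{Man} observed that self-duality determines the patched module when the class group has no $2$-torsion. Lemma~\ref{lem:pic} below replaces his toric computation of class groups. For complete intersections, the link between congruence ideals and Jacobians goes back to Tate \cite[Appendix]{MR}.

\subsection*{Results quoted}

The arithmetic inputs are the standard ones of the Taylor--Wiles--Kisin method, stated in \S\ref{sec:patch}. Beyond textbook commutative algebra and Stein factorization, we use two classical theorems.

\begin{description}
\item[Eagon--Northcott \cite{EN}.] If the $2\times2$ minors of a $2\times4$ matrix over a regular ring generate an ideal of height $3$, then the quotient is Cohen--Macaulay.

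\item[The different.] Let $S\subset A$ be a finite free extension of Noetherian domains of characteristic $0$, with $S$ regular. Let $A^\vee=\{\alpha\in\operatorname{Frac}A:\Tr(\alpha A)\subset S\}$. On any regular open subscheme of $\Spec A$, the ideal $\Fitt_0\Omega_{A/S}$ is invertible and its inverse is $A^\vee$. This is the equality of the Dedekind and K\"ahler differents for local complete intersections; see \cite[\S10]{Kunz} or \cite{Stacks}.
\end{description}

\section{The Steinberg scheme and its resolution}\label{sec:geom}

Let $q\ne p$ be a prime. Let $X_q\subset\bA^6_\cO$ be the scheme of pairs $(B,C)$ of $2\times2$ matrices with $\tr B=0$ and $\tr C=q-1$ such that all $2\times2$ minors of
\[
(B\,|\,C)=\begin{pmatrix}-w_2&t&q-1-w_4&s\\ w_1&w_2&w_3&w_4\end{pmatrix}
\]
vanish. Call the two rows $r$ and $w$. Let $U_q\subset X_q$ be the complement of the locus $B=C=0$. Let $Y_q\subset X_q\times\bP^1$ be the scheme of such pairs together with a line containing all four columns. We use the coordinate $z$ on $\bP^1$ for which the line is spanned by $\binom1z$. Let $Z_q\subset Y_q$ be the divisor $z=\infty$.

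\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] $Y_q$ is irreducible and smooth over $\cO$. The open set $Y_q\setminus Z_q$ is $\bA^3_\cO$ with coordinates $z,s,t$, and the divisor of $dz\wedge ds\wedge dt$ on $Y_q$ is $2Z_q$.
\item[(b)] $X_q\setminus U_q$ is empty or is a single $k$-point. The map $Y_q\to X_q$ is an isomorphism over $U_q$, and its fibre over that point is $\bP^1_k$.
\item[(c)] $X_q$ is Cohen--Macaulay and flat over $\cO$ of relative dimension $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the chart $z\ne\infty$ the condition on the columns is $w=zr$, that is,
\[
w=\bigl(-z^2t,\ zt,\ (q-1)z-z^2s,\ zs\bigr).
\]
This implies that the minors vanish, so the chart is $\bA^3_\cO$. By symmetry the chart $z\neq0$ is $\bA^3_\cO$ with coordinates $z'=1/z$, $s'=w_3$, $t'=w_1$. The displayed formula gives $dz\wedge ds\wedge dt=-z'^2\,dz'\wedge ds'\wedge dt'$.

(b) The equation $C=0$ forces $q-1=0$, so it can hold only in the special fibre. There every line contains the zero columns. Over $U_q$ the columns span a line subbundle, which is then the only choice.

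(c) By (a) and (b), $X_q$ is irreducible, and its dense open subset $U_q$ is smooth over $\cO$ of relative dimension $3$. So the ideal of minors has height $3$, and $X_q$ is Cohen--Macaulay. Being generically reduced, it is integral, and hence flat over $\cO$.
\end{proof}

Now let $q$ range over a finite set of primes different from $p$. Put $X=\prod_qX_q\times\bA^g_\cO$, with coordinates $x_1,\dots,x_g$ on the last factor, and let $d$ be the relative dimension of $X$. Fix $\lambda\in X(\cO)$, and let $A$ be the completed local ring of $X$ at the reduction of $\lambda$. Let $Y$, $U$, $Z$ be the pullbacks along $\Spec A\to X$ of $\prod Y_q\times\bA^g$, of $\prod U_q\times\bA^g$, and of $\sum Z_q$.

\begin{lemma}\label{lem:global}
The ring $A$ is a normal Cohen--Macaulay domain of characteristic $0$ and dimension $d+1$. The scheme $Y$ is regular, integral and projective over $A$, with closed fibre $(\bP^1_k)^m$ for some $m\ge0$. The scheme $U$ contains $\Spec A[1/p]$. It is open in both $\Spec A$ and $Y$, with complement of codimension at least $2$ in each.
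\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(c), $X$ is flat over $\cO$ with Cohen--Macaulay fibres. So $A$ is $\cO$-flat and Cohen--Macaulay of dimension $d+1$. The claims about $U$ and the closed fibre follow from Lemma~\ref{lem:local}(b), since flat pullback does not lower codimension. The closed points of $Y$ lie in its closed fibre. There $Y$ has the same completed local rings as the smooth $\cO$-scheme $\prod Y_q\times\bA^g$. Hence $Y$ and $U$ are regular. By Serre's criterion $A$ is normal, and so a domain. Finally $U$ is dense in $Y$, so $Y$ is integral.
\end{proof}

Thus $\Spec A$, $U$ and $Y$ have the same function field $F$ and the same Weil divisors.

\begin{lemma}\label{lem:pic}
The group $\Cl(A)=\Pic(Y)$ has no $2$-torsion.
\end{lemma}

\begin{proof}
Let $\cL$ be a line bundle on $Y$ with an isomorphism $\phi:\cL^{\otimes2}\to\cO_Y$. As $p$ is odd, the local sections $\alpha$ of $\cL$ with $\phi(\alpha^2)=1$ form an \'etale double cover $Y'\to Y$. The group $\Pic((\bP^1_k)^m)$ is torsion-free, so on the closed fibre $\cL$ has a generator $\alpha_0$. After scaling $\phi$ by an element of $\cO^\times$ we have $\phi(\alpha_0^2)=1$. The closed fibre of $Y'$ is then disconnected. By Stein factorization, the finite $A$-algebra $\Gamma(Y',\cO_{Y'})$ is not local. Since $A$ is complete, this algebra has a nontrivial idempotent. So $Y'=Y\sqcup Y$, and a section of $Y'\to Y$ trivializes $\cL$.
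\end{proof}

Regard $\lambda$ as a map $A\to\cO$ with kernel $\fP$, and extend it to $A_\fP\to E$. Let $n_q$ be the least valuation of an entry of the matrix $(B\,|\,C)$ at the $q$-component of $\lambda$, and put $n=\sum n_q$. (In \S\ref{sec:patch} this will agree with the earlier $n_q$.) This matrix has rank one. Conjugation by $\GL_2(\cO)$ is an automorphism of $X_q$ that preserves $n_q$. So we may and do assume that $w=0$ at $\lambda$, for every $q$. Then
\begin{equation}\label{eq:lift}
\text{$\lambda$ lifts to an $\cO$-point of $Y\setminus Z$, given by $z_q=0$ for all $q$.}
\end{equation}
In particular the $dz_q,ds_q,dt_q,dx_i$ form a basis of $(\fP/\fP^2)\otimes_\cO E$.

\begin{lemma}\label{lem:cot}
The torsion submodule of $\fP/\fP^2$ has length $3n$. The quotient by it is the lattice with basis $\varpi^{n_q}dz_q,\ ds_q,\ dt_q,\ dx_i$.
\end{lemma}

\begin{proof}
The cotangent module of a product is the direct sum of those of the factors, so consider one $X_q$. At $\lambda$ we have $w=0$ and $r=\varpi^{n_q}u$, where some entry of $u\in\cO^4$ is a unit. The cotangent module has generators $ds,dt,dw_1,\dots,dw_4$. Its relations are the differentials of the minors, namely $\varpi^{n_q}(u_i\,dw_j-u_j\,dw_i)$. The elements $u_i\,dw_j-u_j\,dw_i$ span the kernel $W$ of the surjection $\bigoplus\cO\,dw_i\to\cO$, $dw_i\mapsto u_i$. This kernel is a direct summand of rank $3$. So the torsion is $W/\varpi^{n_q}W$, of length $3n_q$. Modulo torsion, the equation $w=zr$ gives $dw_i=u_i\varpi^{n_q}dz$.
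\end{proof}

\section{The Jacobian computation}

Keep the notation of \S\ref{sec:geom}. Let $S=\cO[[y_1,\dots,y_d]]$ and $\fa=(y_1,\dots,y_d)$. Let $S\to A$ be a local $\cO$-algebra homomorphism with $\lambda(y_i)=0$ for all $i$.

The module of continuous differentials $\widehat\Omega=\Omega_{X/\cO}\otimes A$ is locally free of rank $d$ on $U$. Define the Jacobian $J\in F$ by
\begin{equation}\label{eq:J}
dy_1\wedge\dots\wedge dy_d=J\,\nu,\qquad
\nu=\bigwedge_q(dz_q\wedge ds_q\wedge dt_q)\wedge dx_1\wedge\dots\wedge dx_g .
\end{equation}
By Lemma~\ref{lem:local}(a) we have $\dv\nu=2Z$. As $\fP\in U\setminus Z$, it follows that $J\in A_\fP$. Put $j=\ord\lambda(J)$.

\begin{mainthm}\label{B}
Let $M_\infty$ be an $A$-module that is finite free over $S$ and is $A$-isomorphic to $\Hom_S(M_\infty,S)$. Put $M=M_\infty/\fa M_\infty$, and let $T$ be the image of $A$ in $\End_\cO(M)$. Assume that $T$ is reduced and that $\dim_E M\otimes_{A,\lambda}E=1$. Then $T=A/\fa A$, the number $j$ is finite, and
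\[
\len\Phi=j+2n,\qquad \len\Psi(T)=\len\Psi(M)=j .
\]
\end{mainthm}

\begin{proof}
\emph{Step 1: $A$ is free over $S$, and $T=A/\fa A$.} This is the usual argument (compare \cite{Dia,Kis,Sno}). The sequence $\varpi,y_1,\dots,y_d$ is regular on $M_\infty$. So $M_\infty$ is a maximal Cohen--Macaulay module over the domain $A$, and in particular it is torsion-free. Thus $A\subset\End_S(M_\infty)$ is finite over $S$. Being Cohen--Macaulay of dimension $d+1$, it is free over $S$.

By the Auslander--Buchsbaum formula, $M_\infty$ is locally free on the regular scheme $U$. Its rank is one, as we see at $\fP$. So $M[1/p]$ is an invertible module over $(A/\fa A)[1/p]$. Since $A/\fa A$ is $\cO$-free, it acts faithfully on $M$ and equals $T$. As $T$ is reduced, $T[1/p]$ is a product of fields.

\medskip
\emph{Step 2: the cotangent space.} The module $\Phi$ is finite, because $T[1/p]$ is a product of fields. It is the quotient of $\fP/\fP^2$, which has rank $d$, by the span of $dy_1,\dots,dy_d$. So the $dy_i$ are linearly independent, $\lambda(J)\neq0$, and their span meets the torsion submodule trivially. With respect to the basis of Lemma~\ref{lem:cot}, their determinant is $\varpi^{-n}\lambda(J)$. Therefore
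\[
\len\Phi=3n+(j-n)=j+2n .
\]

\emph{Step 3: duality.} For a Weil divisor $\fd$, let $I(\fd)=\Gamma(Y,\cO_Y(\fd))\subset F$. These are the reflexive fractional ideals of $A$. Maximal Cohen--Macaulay modules over the normal domain $A$ are reflexive. Hence $M_\infty\cong I(\fd_0)$ for some $\fd_0$.

Let $\Tr$ be the trace from $F$ to $\operatorname{Frac}S$. For a fractional ideal $I$ put
\[
I^\vee=\{\beta\in F:\Tr(\beta I)\subset S\}=(A^\vee:I)\cong\Hom_S(I,S).
\]
The module $A^\vee$ is free over $S$, so it is reflexive over $A$ and is determined by its restriction to $U$. We have $\Omega_{A/S}=\widehat\Omega/\sum A\,dy_i$. So on $U$ the ideal $\Fitt_0\Omega_{A/S}$ defines the divisor of $dy_1\wedge\dots\wedge dy_d$, which is $\dv J+2Z$ by \eqref{eq:J}. The formula for the different now gives $A^\vee=I(\dv J+2Z)=J^{-1}I(2Z)$. Consequently
\begin{equation}\label{eq:dual}
I(\fd)^\vee=J^{-1}I(2Z-\fd)\qquad\text{for every }\fd .
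\end{equation}
The self-duality of $M_\infty$ thus says that $\fd_0$ is linearly equivalent to $2Z-\fd_0$. By Lemma~\ref{lem:pic}, $\fd_0$ is linearly equivalent to $Z$. So
\[
A=I(0),\qquad M_\infty\cong I(Z).
\]

\emph{Step 4: the congruence modules.} For $i\geq0$, the module $I(iZ)$ contains $1$ and consists of functions regular on $Y\setminus Z$. By \eqref{eq:lift} it lies in $A_\fP$ and satisfies $\lambda(I(iZ))=\cO$. Let $I$ be either $I(0)$ or $I(Z)$. Then \eqref{eq:dual} gives
\begin{equation}\label{eq:values}
\lambda(I)=\cO,\qquad \lambda(I^\vee)=\lambda(J)^{-1}\cO .
\end{equation}
Put $\bar I=I/\fa I$, which is isomorphic to $T$ or $M$ respectively. Both $\bar I[\fp]$ and $\bar I/\fp\bar I$ have rank one over $\cO$. By \eqref{eq:values}, $\lambda$ identifies $(\bar I/\fp\bar I)/\text{torsion}$ with $\cO$. So if $\alpha\in I$ lifts a generator of $\bar I[\fp]$, then
\[
\Psi(\bar I)\cong\cO/\lambda(\alpha)\cO .
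\]
We claim that
\begin{equation}\label{eq:trace}
\Tr(\alpha\beta)\bmod\fa\ =\ \lambda(\alpha)\lambda(\beta)\qquad\text{for all }\beta\in I^\vee .
\end{equation}
The ring $A_\fa=A\otimes_SS_\fa$ is free over the local ring $S_\fa$, and its closed fibre is the \'etale $E$-algebra $T[1/p]$. So its trace form is perfect, and $II^\vee\subset A^\vee\subset A_\fa$. The left side of \eqref{eq:trace} is therefore the trace of the image of $\alpha\beta$ in $T[1/p]$. This image is killed by $\fp$, because $\fP\alpha\beta\subset\fa II^\vee\subset\fa A_\fa$. So it lies in the factor $E$ of $T[1/p]$ corresponding to $\lambda$, and its trace is $\lambda(\alpha\beta)$. This proves the claim.

The submodule $\bar I[\fp]$ is saturated in $\bar I$, so $\alpha$ belongs to an $S$-basis of $I$. Hence $\Tr(\alpha I^\vee)=S$, and \eqref{eq:trace} gives $\lambda(\alpha)\lambda(I^\vee)=\cO$. By \eqref{eq:values} we get $\lambda(\alpha)\cO=\lambda(J)\cO$. Thus $\len\Psi(\bar I)=j$.
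\end{proof}

\section{Patching, and the proof of Theorem \ref{A}}\label{sec:patch}

It remains to check that the usual patching construction supplies the hypotheses of Theorem~\ref{B}. Theorem~\ref{A} is unaffected by enlarging $E$, so we assume that $k$ contains the eigenvalues of all elements of $\rhobar(G_\Q)$.

\subsection*{The local rings}

For $q\mid NQ$, let $R_q$ be the reduced $\cO$-flat quotient of the universal lifting ring of $\rhobar|_{G_q}$ whose $\overline E$-points are the lifts conjugate to the form \eqref{eq:st}. This is the Steinberg condition in the definition of $R$. If $\rhobar$ is ramified at $q$, it is also the minimal condition: the minimal lifting ring is formally smooth \cite[\S2.4.4]{CHT} and has the same $\overline E$-points.

All lifts of $\rhobar|_{G_q}$ are tame. Choose generators $\sigma,\tau$ of the tame quotient of $G_q$, with $\sigma$ a Frobenius, $\tau$ a generator of inertia, and $\sigma\tau\sigma^{-1}=\tau^q$. A lift $\rho$ is determined by
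\[
B=\rho(\tau)-1,\qquad C=\chi_q(\sigma)\rho(\sigma)-1 .
\]
For $\rho=\rho_f$, the least valuation of an entry of $(B\,|\,C)$ is the integer $n_q$ of the introduction. Indeed $1+C$ has the eigenvalue $1$, so it cannot be $-1$ modulo $\varpi$.

\begin{lemma}\label{lem:Rq}
$R_q$ is the completed local ring $A_q$ of $X_q$ at the point defined by $\rhobar$.
\end{lemma}

\begin{proof}
Over a field, a pair $(B,C)$ lies on $X_q$ exactly when it is conjugate to a pair with $1+B=\smat1t01$ and $1+C=\smat qs01$. Such a pair satisfies $(1+C)(1+B)=(1+B)^q(1+C)$. By Lemma~\ref{lem:global}, $A_q$ is a domain of characteristic $0$. So the relation holds over $A_q$, and the tautological pair defines a lift of $\rhobar|_{G_q}$. This makes $A_q$ a reduced $\cO$-flat quotient of the universal lifting ring. By the first sentence it has the same $\overline E$-points as $R_q$.
\end{proof}

\subsection*{The standard inputs}

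A \emph{Taylor--Wiles set of level $m\ge1$} is a finite set $\Sigma$ of primes $v\nmid pNQ$ such that $v\equiv1\pmod{p^m}$ and $\rhobar(\Frob_v)$ has distinct eigenvalues. One eigenvalue is chosen for each $v$. Let $\Delta$ be the maximal $p$-quotient of $\prod_{v\in\Sigma}\mathbf F_v^\times$. Define $R_\Sigma$ like $R$, but allowing ramification at $\Sigma$. Let $b$ be the number of primes dividing $pNQ$. Adding framings at these primes gives $R^\square_\Sigma\cong R_\Sigma[[\xi_1,\dots,\xi_{4b-1}]]$.

Let $K_\Sigma\subset K$ consist of the elements that are upper triangular modulo each $v\in\Sigma$ and whose ratios of diagonal entries have trivial image in $\Delta$. Write $H(K')_{\rhobar}$ for the localization of $H(K')$ at the eigenvalues of the good $T_\ell$ given by $\rhobar$. Let $H_\Sigma$ be the summand of $H(K_\Sigma)_{\rhobar}$ on which the involutions at $q\mid Q$ have the same signs as on $H$, and each $U_v$ has the chosen residual eigenvalue. Thus $H_\varnothing=H$.

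The restriction of $\rhobar$ to $G_{\Q(\zeta_p)}$ is absolutely irreducible \cite[Lemma 3.24]{DDT}. We can therefore use the following standard facts.

\begin{enumerate}
\item[(T1)] There is an $h$ such that, for every $m$, some Taylor--Wiles set $\Sigma_m$ of level $m$ and size $h$ has the following property. The ring $R^\square_{\Sigma_m}$ is topologically generated by $h+b-2$ elements over $R_p^{\rm fl}\,\widehat\otimes\,\widehat\bigotimes_{q\mid NQ}R_q$. Here the flat lifting ring $R_p^{\rm fl}$ with determinant $\epsilon$ is a power series ring over $\cO$ in $4$ variables. See \cite[Theorem 2.49]{DDT}, \cite[Proposition 3.2.5]{Kis}, \cite[\S2]{Man} and \cite[\S2.4.1]{CHT}.

\item[(T2)] $R_\Sigma$ is an $\cO[\Delta]$-algebra with $R_\Sigma\otimes_{\cO[\Delta]}\cO=R$. It acts on $H_\Sigma$ through a surjection onto the algebra $\T_\Sigma$ generated by the good $T_\ell$. The module $H_\Sigma^*$ is free over $\cO[\Delta]$. Its $\Delta$-coinvariants are isomorphic to $H^*$, compatibly with $R$ and, if $D$ is indefinite, with $G_\Q$. See \cite[\S2]{Tay}, \cite[\S4]{Man} and \cite[\S6]{MS}.

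\item[(T3)] $H(K_\Sigma)_{\rhobar}$ carries a perfect pairing $\langle\ ,\ \rangle$, for which $[K_\Sigma\gamma K_\Sigma]$ is adjoint to $[K_\Sigma\gamma^{-1}K_\Sigma]$. It is Poincar\'e duality if $D$ is indefinite. If $D$ is definite it is $\sum_x\varphi(x)\varphi'(x)/|\Gamma_x|$, where $\Gamma_x$ is the isotropy group of $x$.

\item[(T4)] If $D$ is indefinite, then $H_\Sigma^*\cong\Hom_{\T_\Sigma[G_\Q]}(\rho_{\T_\Sigma},H_\Sigma^*)\otimes_{\T_\Sigma}\rho_{\T_\Sigma}$. See \cite{Car}.
\end{enumerate}

The usual proofs of (T2) and (T3) assume that isotropy groups have order prime to $p$. This is automatic for $p\ge5$, since a finite subgroup of $G(\Q)$ has no element of prime order greater than $3$.

For $p=3$ one reduces to that case as follows. As $\rhobar$ is not induced from $\Q(\zeta_3)$, there is a prime $\ell\nmid NQ$ with $\ell\equiv-1\pmod3$ and $\tr\rhobar(\Frob_\ell)\ne0$. The Iwahori subgroup at $\ell$ has pro-order prime to $3$, so the assumption holds after adding Iwahori level at $\ell$. The two degeneracy maps to that level, followed by their adjoints, have matrix $\smat{\ell+1}{T_\ell}{T_\ell}{\ell+1}$, which is invertible at $\rhobar$. So $H(K_\Sigma)_{\rhobar}^{\oplus2}$ is an orthogonal direct summand of its analogue with Iwahori level at $\ell$, compatibly with all operators and level changes away from $\ell$. Freeness, the isomorphism on coinvariants, and perfectness pass to this summand.

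\subsection*{The patched module}

Put $g=h+b+2$ and $A=\bigl(\widehat\bigotimes_{q\mid NQ}R_q\bigr)[[x_1,\dots,x_g]]$. By Lemma~\ref{lem:Rq} this is a ring of the kind studied in \S\ref{sec:geom}, with $d=3(b-1)+g=h+4b-1$. A choice of universal lift over $R$ makes $R$ an algebra over each $R_q$. The next statement is the usual output of patching, with the duality carried along as in \cite[\S4]{Man}. We include the proof.

\begin{proposition}\label{prop:patch}
There are a local $\cO$-algebra map $S=\cO[[y_1,\dots,y_d]]\to A$, a surjection $A/\fa A\to R$ of algebras over the $R_q$, and an $A$-module $M_\infty$, finite free over $S$, with $A$-linear isomorphisms
\[
M_\infty/\fa M_\infty\cong M,\qquad M_\infty\cong\Hom_S(M_\infty,S).
\]
\end{proposition}

\begin{proof}
Let $M_\Sigma=H_\Sigma^*$ if $D$ is definite. If $D$ is indefinite, let $M_\Sigma$ be the $+1$-eigenspace of complex conjugation on $H_\Sigma^*$. In that case (T4) and the oddness of $\rho_{\T_\Sigma}$ show that the two eigenspaces are isomorphic $R_\Sigma$-modules, and that $M_\varnothing\cong M$. By (T2), in both cases $M_\Sigma$ is free over $\cO[\Delta]$ with coinvariants $M$.

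The element $\omega=\prod_{v\in\Sigma}\smat01v0$ normalizes $K_\Sigma$, and conjugates $\smat v001$ to its inverse in $G(\Q_v)$. So the $T_\ell$, the $U_v$ and the involutions at $q\mid Q$ are all self-adjoint for the perfect pairing $\langle\,\cdot\,,\omega\,\cdot\,\rangle$. This pairing therefore restricts to a perfect pairing on $H_\Sigma$, for which $R_\Sigma$ is self-adjoint. If $D$ is indefinite, complex conjugation commutes with $\omega$ and reverses orientation, so its two eigenspaces are dual to each other. In both cases we obtain isomorphisms of $R_\Sigma$-modules
\[
M_\Sigma\cong M_\Sigma^*\cong\Hom_{\cO[\Delta]}(M_\Sigma,\cO[\Delta]).
\]

Now take $\Sigma=\Sigma_m$, with a universal lift over $R_\Sigma$ lifting the chosen one over $R$. Write $S_m=\cO[\Delta][[\xi_1,\dots,\xi_{4b-1}]]$ as a quotient of $S$, by sending $1+y_1,\dots,1+y_h$ to generators of the cyclic factors of $\Delta$ and the other $y_i$ to the $\xi_i$. Any open ideal of $S$ contains $\ker(S\to S_m)$ for all large $m$. By (T1), choose a surjection $A\to R_\Sigma^\square$ of algebras over the $R_q$, and lift $S\to S_m\to R^\square_\Sigma$ to a map $S\to A$. The composite surjection $A\to R_\Sigma^\square\to R$ kills $\fa$.

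The $A$-module $M_\Sigma[[\xi_1,\dots,\xi_{4b-1}]]$ is free over $S_m$, and has a perfect $S_m$-bilinear pairing for which $A$ is self-adjoint. Choose an $S_m$-basis lifting a fixed $\cO$-basis of $M$. Record the following data:
\begin{itemize}
\item the images of the $y_i$ in $A$, and of the $x_i$ in $R$;
\item lifts to $S$ of the matrices of a fixed finite set of topological generators of $A$;
\item a lift to $S$ of the Gram matrix of the pairing, which is invertible.
\end{itemize}
These data lie in a compact metrizable space independent of $m$. Pass to a convergent subsequence. Modulo each open ideal of $S$, the action of $A$ and the pairing are then eventually constant. The limit gives the two ring maps, an action of $A$ on $M_\infty=S^{\rank_\cO M}$ that extends the action of $S$ and reduces to $M$, and a perfect pairing for which $A$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
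Apply Theorem~\ref{B} to the data of Proposition~\ref{prop:patch} and the augmentation $A\to R\to\T\xrightarrow{\lambda}\cO$. The image of $A$ in $\End_\cO(M)$ is $\T$, which is reduced. The space $M\otimes_\lambda E$ is one-dimensional by the Jacquet--Langlands correspondence and multiplicity one, since $f$ is new of level $NQ$. So the hypotheses hold.

Hence the composite of the surjections $A/\fa A\to R\to\T$ is an isomorphism, and so $R\cong\T$. For $q\mid N$ we have $n_q=0$, since $\rhobar$ is ramified at $q$. Therefore
\[
\delta(\T)=\delta(M)=\frac{(j+2n)-j}{e}=\sum_{q\mid Q}\frac{2n_q}{e}.
\]
Finally, by (T3) and (T4), the $\T$-module $H\cong H^*$ is isomorphic to $M$ or to $M^{\oplus2}$. So $\delta(H)=\delta(M)$.
\end{proof}

\begin{thebibliography}{BKM24}
\small

\bibitem[BKM21]{BKM1} G. B\"ockle, C. Khare, J. Manning, \emph{Wiles defect for Hecke algebras that are not complete intersections}, Compos. Math. 157 (2021); arXiv:1910.08507.

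\bibitem[BKM24]{BKM2} G. B\"ockle, C. Khare, J. Manning, \emph{Wiles defect of Hecke algebras via local-global arguments}, with an appendix by N. Fakhruddin and C. Khare, J. Inst. Math. Jussieu 23 (2024), 2461--2541.

\bibitem[Car]{Car} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994), 213--237.

\bibitem[CHT]{CHT} L. Clozel, M. Harris, R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008), 1--181.

\bibitem[DDT]{DDT} H. Darmon, F. Diamond, R. Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press.

\bibitem[Dia]{Dia} F. Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. 128 (1997), 379--391.

\bibitem[EN]{EN} J. Eagon, D. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

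\bibitem[FS]{FS} D. Funck, J. Shotton, \emph{Singularities of Steinberg deformation rings}, arXiv:2409.17812.

\bibitem[IKM24]{IKM1} S. Iyengar, C. Khare, J. Manning, \emph{Congruence modules and the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}, Invent. Math. 238 (2024); arXiv:2206.08212.

\bibitem[IKM25]{IKM2} S. Iyengar, C. Khare, J. Manning, \emph{The commutative algebra of congruence ideals and applications to number theory}, arXiv:2510.05418.

\bibitem[KM]{KM} K. Khan, A. Maithani, \emph{Congruence modules and Wiles defects of determinantal rings of maximal minors}, arXiv:2604.06446.

\bibitem[Kis]{Kis} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009), 1085--1180.

\bibitem[Kun]{Kunz} E. Kunz, \emph{K\"ahler Differentials}, Vieweg, 1986.

\bibitem[Man]{Man} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory 15 (2021); arXiv:1902.06878.

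\bibitem[MS]{MS} J. Manning, J. Shotton, \emph{Ihara's lemma for Shimura curves over totally real fields via patching}, Math. Ann. 379 (2021); arXiv:1907.06043.

\bibitem[MR]{MR} B. Mazur, L. Roberts, \emph{Local Euler characteristics}, Invent. Math. 9 (1970), 201--234.

\bibitem[Sho]{Sho} J. Shotton, \emph{Local deformation rings for $\GL_2$ and a Breuil--M\'ezard conjecture when $\ell\neq p$}, Algebra Number Theory 10 (2016), 1437--1475.

\bibitem[Sno]{Sno} A. Snowden, \emph{Singularities of ordinary deformation rings}, Math. Z. 288 (2018); arXiv:1111.3654.

\bibitem[Sta]{Stacks} The Stacks Project, chapter \emph{Discriminants and Differents}, section \emph{A formula of Tate}.

\bibitem[Tay]{Tay} R. Taylor, \emph{On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Volume (2006), 729--779.

\end{thebibliography}

\end{document}
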